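# Correlations between shocks of elastic interfaces in disordered media beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shocks, or avalanches, of a pinned elastic interface are correlated below the upper critical dimension. The joint density of two shock sizes was so far known to first order in $\epsilon=d_{\rm uc}-d$, where it is the same in equilibrium and at depinning. We compute it to order $\epsilon^2$ in both problems, for arbitrary sizes and separation, in terms of the renormalized disorder correlator. Two effects appear that are absent at first order. At depinning the order of the avalanches matters: a large avalanche followed by a small one is more frequent than the reverse. In both problems the second-order term is positive for two small shocks, and more singular than the first-order term. We also obtain the connected density of any number of shocks at leading order. An exact sum rule checks the calculation.

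## I. INTRODUCTION

An elastic interface in a random medium responds to a slowly displaced harmonic well by jumps [1]. The Functional Renormalization Group (FRG) [2,3] gives their statistics in an expansion around the upper critical dimension. The size distribution of a single jump was computed to one loop by Le Doussal and Wiese, for the ground state [4,5] and at depinning [6]. At the upper critical dimension the jumps are those of the Brownian force model, and they are independent.

Thiery, Le Doussal and Wiese [7] showed that independence is lost below this dimension. They obtained the connected density of two shocks to order $\epsilon$, and considered one of its moments at one loop. Le Doussal and Thiery [8] found the same first-order density at depinning, and extended it to seeds, velocities and durations. They noted that its symmetry in the two avalanches would probably fail at higher order. To our knowledge the density has not been computed beyond first order in either problem.

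This article gives the complete second-order result. We work in renormalized zero-temperature perturbation theory, in the framework and at the level of rigor of Refs. [4–8].

Section II states the results. Section III defines the model and reduces its one-loop generating function to finite determinants. Section IV derives, checks and analyzes the two-shock density, and Section V treats $n$ shocks. Technical steps are in the appendices.

## II. MAIN RESULTS

Let $u(w)$ be the center of mass of an interface of volume $L^d$, in a well of curvature $m^2$ centered at $w$. The interface is either in its ground state ($\vartheta=0$) or in the quasi-static steady state with increasing $w$ ($\vartheta=1$). The swept volume $L^du(w)$ jumps by $S^{(i)}$ at locations $w_i$.

We denote by $\rho(S)$ the density of shocks per unit $w$ and $S$. The density of pairs with size $S_1$ at $w$ and size $S_2$ at $w+W$, $W>0$, is $\rho_W(S_1,S_2)$. Its connected part is $\rho^c_W=\rho_W-\rho(S_1)\rho(S_2)$. Brackets denote moments of these densities. Sizes are measured as $s=S/S_m$, with $S_m=\langle S^2\rangle/2\langle S\rangle$.

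The renormalized disorder correlator and its rescaled version are
$$
\Delta(W)=L^dm^4\,\overline{u(w)\,u(w+W)}^{\,c}=A_d\,m^{\epsilon-2\zeta}\tilde\Delta(m^\zeta W).\tag{1}
$$
Here $\zeta$ is the roughness exponent and $\tilde\Delta=O(\epsilon)$. In this section the elasticity is short-ranged, so that $\epsilon=4-d$ and $A_4=8\pi^2$. Our main result is
$$
\boxed{\begin{aligned}
\rho^c_W(S_1,S_2)={}&\frac{A_d}{(Lm)^d}\,\frac{s_1s_2}{4}\,\rho(S_1)\rho(S_2)\,\Big\{-\tilde\Delta''\\
&+\Big[\tilde\Delta''^{\,2}+\tilde\Delta'\tilde\Delta'''-\tilde\Delta''(0^+)\tilde\Delta''\Big]\big[\beta(s_1)+\beta(s_2)\big]\\
&+\tilde\Delta''^{\,2}\,\kappa(s_1,s_2)\\
&+\vartheta\,\tilde\Delta'(0^+)\tilde\Delta'''\,\big[\nu(s_1)-\nu(s_2)\big]+O(\epsilon^3)\Big\}.
\end{aligned}}\tag{2}
$$
Unless shown otherwise, $\tilde\Delta$ and its derivatives are evaluated at $m^\zeta W$. The first line is the result of Refs. [7,8]. In it, $\rho$ and $\tilde\Delta$ are the full, measurable functions, which are known to the required order [3,4,6]. The other lines are new, with
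$$
\beta(s)=\frac12-\sqrt{\frac\pi s}+\frac{\ln s+\gamma_E}{4},\qquad \nu(s)=\frac12-\frac12\sqrt{\frac\pi s},\tag{3}
$$
$$
\kappa(s_1,s_2)=\frac14\int_0^\infty p\,dp\;\chi(p,s_1)\chi(p,s_2),\tag{4}
$$
$$
\chi(p,s)=(1+p)^2\int_0^\infty t\,e^{-pt-t^2/s}dt-1-\frac2{1+p}.\tag{5}
$$
Here $\gamma_E$ is Euler's constant. Long-ranged elasticity changes only the prefactor and these three scaling functions.

*The sequence of avalanches at depinning is irreversible.* The last line of Eq. (2) is odd under $S_1\leftrightarrow S_2$. We show that $\tilde\Delta'(0^+)\tilde\Delta'''>0$ for all $W>0$ at the depinning fixed point. Hence, to this order, $\rho_W(S_1,S_2)>\rho_W(S_2,S_1)$ whenever $S_1>S_2$. A simple measure of the effect is
$$
\frac{\langle S_1^2S_2\rangle-\langle S_1S_2^2\rangle}{S_m\,|\langle S_1S_2\rangle^c|}\bigg|_{W=0^+}=\frac\epsilon6+O(\epsilon^2).\tag{6}
$$

*Small shocks receive a positive correlation.* For $s_1,s_2\to0$ at fixed $\eta=\frac12\ln(s_1/s_2)$, the second-order term behaves as
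$$
\frac{A_d\,L^{2d}}{(Lm)^dS_m^4}\,\frac{\tilde\Delta''^{\,2}\,G(\eta)}{64\pi\,s_1s_2},\tag{7}
$$
$$
G(\eta)=\frac{3\pi}{\cosh^4\eta}+\frac{3\eta\tanh\eta}{\cosh\eta}\Big(1+\frac2{\cosh^2\eta}\Big)-\frac1{\cosh\eta}-\frac6{\cosh^3\eta}>0 .\tag{8}
$$
The first-order term diverges only as $(s_1s_2)^{-1/2}$, so it is overtaken for $s\lesssim\epsilon$.

*More than two shocks.* The connected density of $n$ shocks is of order $\epsilon^{n-1}$ and is given by the sum over trees in Eq. (35). For three shocks, with $\Delta_{12}=\Delta(w_1-w_2)$,
$$
\rho^c_3=\frac{\prod_\alpha\frac{s_\alpha}2\rho(S_\alpha)}{(L^dm^4)^2}\Big[\Big(\frac{s_1}2-1\Big)\Delta''_{12}\Delta''_{13}+\Delta'_{12}\Delta'''_{13}+\Delta'''_{12}\Delta'_{13}+\text{cyclic}\Big].\tag{9}
$$
Equations (2) and (9) thus give all size correlations between distinct shocks through order $\epsilon^2$.

*Sum rule.* In any dimension, provided $u(w)-w$ decorrelates at large separations,
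$$
\int_0^\infty\! dW\!\int\! dS'\,S'\,\big[\rho^c_W(S,S')+\rho^c_W(S',S)\big]=-S\rho(S).\tag{10}
$$

## III. MODEL, SHOCK OBSERVABLES AND METHOD

### A. Model

The energy of the interface is
$$
\mathcal H[u;w]=\frac12\int_{xx'}g^{-1}_{xx'}(u_x-w)(u_{x'}-w)+\int_xV(u_x,x).\tag{11}
$$
The elastic kernel is $g_k^{-1}=K=(k^2+\mu^2)^{\gamma/2}$, with $m^2=\mu^\gamma$ and $d_{\rm uc}=2\gamma$. Short-ranged elasticity is $\gamma=2$. For general $\gamma$, $m$ is replaced by $\mu$ in the last member of Eq. (1) and in the prefactor of Eq. (2). We write $\int_k=\int d^dk/(2\pi)^d$ and use the usual normalization $A_d^{-1}=\epsilon\int_k(1+k^2)^{-\gamma}$. We assume $L\mu\gg1$, and set $\mu=m=1$ in the calculations.

The potential is Gaussian, with covariance $R(u-u')\delta^d(x-x')$. In the statics one minimizes $\mathcal H$. At depinning one solves $\partial_tu_x=-\delta\mathcal H/\delta u_x$ with $w=v_0t$ and $v_0\to0^+$.

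As in Refs. [4–6], we expand in a force correlator $\Delta=-R''$ that has a cusp,
$$\Delta(u)=\Delta(0)-\sigma|u|+\tfrac12Cu^2+\dots,\qquad C=\Delta''(0^+).$$
Until Sec. IV B, $\Delta$ denotes this bare correlator. We then eliminate it in favor of the observable (1), for which $\sigma=m^4S_m$.

### B. Generating function

For a source $\lambda(w)$ of compact support, define
$$\mathcal W[\lambda]=L^{-d}\ln\overline{\exp\Big(L^d\int\lambda(w)\,du(w)\Big)}.$$
The exponential is a product over shocks of factors $1+(e^{\lambda(w_i)S^{(i)}}-1)$. Its logarithmic average therefore generates the connected densities.

Take $\lambda(w)=\lambda_\alpha$ in two windows of widths $\delta_\alpha$, a distance $W$ apart, and $\lambda=0$ elsewhere. Dropping multiples of $\delta_\alpha^2$,
$$
\mathcal W=\delta_1Z(\lambda_1)+\delta_2Z(\lambda_2)+\delta_1\delta_2\,Y_W(\lambda_1,\lambda_2),\tag{12}
$$
where
$$Z=L^{-d}\langle e^{\lambda S}-1\rangle_\rho,\qquad Y_W=L^{-d}\langle(e^{\lambda_1S_1}-1)(e^{\lambda_2S_2}-1)\rangle_{\rho_W^c}.$$

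We first compute $\mathcal W$ for small smooth sources and then let them approach steps. This avoids ambiguous derivatives of $\Delta$ at the origin. We write $\mathcal W=\mathcal S+\int_k\mathcal T+\dots$, where $\mathcal S$ is the tree term and $\mathcal T$ the one-loop term.

### C. Statics

We use the replica saddle point of Ref. [5]. The ground-state energy satisfies $E'(w)=L^d[w-u(w)]$. Hence $L^d\int\lambda\,du=L^d\int\lambda\,dw-\int\lambda''E\,dw$.

To average $\exp[-\sum_an_aE(w_a)]$, place $Tn_a$ replicas in a well at $w_a$, and send the temperature $T$ to zero at fixed $n_a$. With $u_{ab}=u_a-u_b$, the uniform saddle point extremizes
$$-\tfrac12\sum_an_a(u_a-w_a)^2+\tfrac12\sum_{ab}n_an_bR(u_{ab}).$$
At momentum $k$, the determinant of the Hessian is proportional to
$$\prod_aM_a^{Tn_a}\,\det\big[\delta_{ab}-\Delta(u_{ab})n_b/M_a\big],\qquad M_a=K+\sum_b\Delta(u_{ab})n_b .$$
The product tends to one as $T\to0$. Only the continuous function $\Delta$ appears, so we may pass to the continuum, $n_a\to\lambda''(w)dw$.

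From here on $u(w)$ denotes the saddle point. Define $y(u)$ by $y'(u(w))=\lambda'(w)$ and $y(-\infty)=0$, and set $U(w)\,dw=-dy$. Then $\lambda''dw=y''du$. Integration by parts turns the tree term into
$$
\mathcal S=\int\lambda\,du-\int U\,(u-w)\,dw+\frac12\iint U(w)U(w')\,\Delta\big(u(w)-u(w')\big)\,dw\,dw'.\tag{13}
$$
The saddle-point equation becomes $u-w=\int U\Delta\,dw'$. Its derivative is $dw/du=M(u)|_{k=0}$, where
$$
M(u)=K+\int\Delta'(u-u')y'(u')\,du'=K-2\sigma y(u)+h(u).\tag{14}
$$
Here $h=\Delta''*y$ involves only the regular part of $\Delta''$. These relations say that $\mathcal S$ is stationary in $u$ and $U$. Since $\Delta'$ is odd, they also give $\int y'du=\int\lambda'dw=0$, so $y$ has compact support.

The one-loop term is the Fredholm determinant
$$
\mathcal T_{\rm stat}=-\tfrac12\ln\det\big(1-M^{-1}\Delta\,y''\big).\tag{15}
$$
In it, $\Delta$ is the operator with kernel $\Delta(u-u')$, while $M$ and $y''$ act by multiplication. Introduce
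$$
\begin{aligned}
(\mathcal L\psi)(u)&=K\psi(u)+\int\Delta'(u-u')\,[\psi(u)-\psi(u')]\,y'(u')\,du',\\
(\mathcal N\psi)(u)&=y'(u)\int\Delta''(u-u')\,[\psi(u)-\psi(u')]\,y'(u')\,du'.
\end{aligned}\tag{16}
$$
Appendix A shows that Eq. (15) equals the case $\vartheta=0$ of
$$
\mathcal T=-\ln\det(M^{-1}\mathcal L)-\tfrac12\ln\det\big(1-\mathcal L^{-1}\Delta\,\mathcal L^{-T}\mathcal N\big)+\vartheta\,\sigma\!\int\frac{dy}{M},\tag{17}
$$
where the first determinant is defined with $\Delta'(0)=0$.

### D. Depinning

In the dynamical action [3,6], write the response field as $\tilde u\,dt=U\,dw$. For uniform fields the exponent is Eq. (13) minus $v_0\int U\partial_wu\,dw$, so the tree term is unchanged as $v_0\to0$. The motion is monotonic [9]. Each disorder vertex is therefore evaluated on the branch of $\Delta$ selected by ${\rm sgn}(w-w')$.

The three blocks of the Hessian are $\Delta$, $\mathcal N$ and $\mathcal L+v_0\partial_w$. The Gaussian integral gives the first two terms of Eq. (17), with $\mathcal L\to\mathcal L+v_0\partial_w$. The normalizing factor $\det(M+v_0\partial_w)$ is field-independent by causality. The inverse of $M+v_0\partial_w$ is retarded and tends to $M^{-1}\delta(w-w'-0^+)$.

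This retardation matters only where a discontinuous kernel is evaluated at coinciding points. That does not occur in the second determinant, because $\Delta$ and the regular part of $\Delta''$ are continuous. Nor does it occur in the cycles of the first determinant that contain two or more vertices, where such points have measure zero.

In the cycle with one vertex, however, $\Delta'(0)=0$ is replaced by $\Delta'(0^-)=\sigma$. This adds $-\sigma\int U\,dw/M$, which is the last term of Eq. (17). Its part linear in $U$ is the familiar one-loop critical force.

### E. Piecewise constant sources

Let $\lambda$ tend to a step function. Then $y$ is also a step function, with jumps $-U_i$ at points $u_i$. The last term of Eq. (13) becomes $\mathcal V=\frac12\sum_{ij}U_iU_j\Delta(u_i-u_j)$. Define the matrices
$$
\mathsf L_{ij}=K\delta_{ij}-\frac{\partial^2\mathcal V}{\partial U_i\partial u_j},\qquad \mathsf D_{ij}=\frac{\partial^2\mathcal V}{\partial U_i\partial U_j},\qquad \mathsf N_{ij}=\frac{\partial^2\mathcal V}{\partial u_i\partial u_j}.
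$$
Let $M_i^-$ and $M_i^+$ be the values of $M$ just left and right of $u_i$. Appendix A shows that Eq. (17) tends to
$$
\mathcal T=\sum_i\Big[\frac{1+\vartheta}2\ln M_i^-+\frac{1-\vartheta}2\ln M_i^+\Big]-\ln\det\mathsf L-\frac12\ln\det(1-\Sigma\,\mathsf N),\tag{18}
$$
with $\Sigma=\mathsf L^{-1}\mathsf D\,\mathsf L^{-T}$.

## IV. CORRELATIONS BETWEEN TWO SHOCKS AT ONE LOOP

### A. Reduced action

Two windows correspond to four steps. We parametrize them by $u=c_\alpha\pm\ell_\alpha/2$ and $U=\pm y_\alpha+v_\alpha/2$. The variable $\mathcal V$ depends on the centers only through $c=c_1-c_2$, so stationarity gives $v_1=-v_2\equiv v$. Then
$$
\begin{aligned}
\mathcal V={}&v^2\Delta(0)+\sum_\alpha\Big(y_\alpha^2-\frac{v^2}4\Big)\big[\Delta(0)-\Delta(\ell_\alpha)\big]\\
&-\prod_{\alpha=1,2}\Big[v\cosh\frac{\ell_\alpha\partial_c}2+2y_\alpha\sinh\frac{\ell_\alpha\partial_c}2\Big]\,\Delta(c).
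\end{aligned}\tag{19}
$$
At the saddle point $\ell_\alpha=O(\delta_\alpha)$, $c=-W+O(\delta)$ and $v=O(\delta_1\delta_2)$.

For $\ell_1=\ell_2=0$ the two steps of each window merge, and $\mathcal T=O(v^2)$. We may therefore set $v=0$ in $\mathcal T$ and drop multiples of $\ell_\alpha^2$. Write
$$
\Delta_j=\Delta^{(j)}(c),\qquad a_\alpha=K-2\sigma y_\alpha,\qquad \xi_\alpha=\frac1{a_\alpha}+\frac K{a_\alpha^2}-\frac2K .
$$
The expansion of Eq. (18), carried out in Appendix B, gives
$$
\mathcal T=-C\sigma\sum_\alpha\ell_\alpha y_\alpha^2\Big(\frac2{Ka_\alpha}+\frac1{a_\alpha^2}\Big)+\ell_1\ell_2\,y_1y_2\,\mathcal T_{12},\tag{20}
$$
$$
\begin{aligned}
\mathcal T_{12}={}&\frac{3\Delta_2^2+4\Delta_1\Delta_3+[\Delta(c)-\Delta(0)]\Delta_4}{K^2}+C\Delta_2\sum_\alpha\Big(\frac K{a_\alpha^3}-\frac1{K^2}\Big)\\
&+(\Delta_2^2+\Delta_1\Delta_3)\frac{\xi_1+\xi_2}K+\frac12\Delta_2^2\,\xi_1\xi_2+\vartheta\,\frac{\sigma\Delta_3}K\Big(\frac1{a_1}-\frac1{a_2}\Big).
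\end{aligned}\tag{21}
$$
To one loop, $\mathcal W$ is thus the stationary value of an action of the form
$$
\sum_\alpha\big[\lambda_\alpha\ell_\alpha-y_\alpha(\ell_\alpha-\delta_\alpha)+\ell_\alpha\Phi(y_\alpha)\big]+\ell_1\ell_2\,\Psi(y_1,y_2).\tag{22}
$$
Without its last term, stationarity gives $\lambda=y-\Phi(y)$ and $\ell=\delta\,dy/d\lambda$. Evaluating the last term on this solution and comparing with Eq. (12), we get
$$
Z=\lambda+\Phi(Z),\qquad Y_W=Z'(\lambda_1)Z'(\lambda_2)\,\Psi\big(Z(\lambda_1),Z(\lambda_2)\big).\tag{23}
$$

### B. Renormalization

The observable correlator obeys two exact relations [4,7]: $Z=\lambda+\sigma\lambda^2+\dots$ and $Y_W=-\Delta''(W)\lambda_1\lambda_2+\dots$. Expressing the result through this correlator therefore subtracts the values at $y_\alpha=0$ of the integrands in Eqs. (20) and (21).

The subtracted terms reproduce the known one-loop correction [2]
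$$\delta\Delta=-\tfrac12\big[(\Delta-\Delta(0))^2\big]''\int_kK^{-2},$$
and its consequence $\delta\sigma=-3\sigma C\int_kK^{-2}$. From now on $\Delta$ is the observable (1), evaluated at $W$. We obtain
$$
\Phi(y)=\sigma y^2\Big[1-C\int_k\Big(\frac2{Ka}+\frac1{a^2}-\frac3{K^2}\Big)\Big],\tag{24}
$$
$$
\begin{aligned}
\frac{\Psi}{y_1y_2}={}&-\Delta''+C\Delta''(I_1+I_2)+(\Delta''^2+\Delta'\Delta''')(J_1+J_2)\\
&+\frac{\Delta''^2}2\int_k\xi_1\xi_2+\vartheta\,\Delta'(0^+)\Delta'''(H_1-H_2),
\end{aligned}\tag{25}
$$
where
$$
I_\alpha=\int_k\Big(\frac K{a_\alpha^3}-\frac1{K^2}\Big),\qquad J_\alpha=\int_k\frac{\xi_\alpha}K,\qquad H_\alpha=\int_k\Big(\frac1{Ka_\alpha}-\frac1{K^2}\Big).
$$
All these integrals converge at $d=d_{\rm uc}$. We may evaluate them there, with an error $O(\epsilon^3)$ in Eq. (25).

Differentiating Eq. (24) and using $2\sigma y=K-a$ gives
$$
\Phi'(y)=2\sigma y\,[1-C(I+J)].\tag{26}
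$$
Now define
$$z(\lambda)=\frac{Z'-1}{2\sigma}=L^{-d}\int dS\,(e^{\lambda S}-1)\,\frac s2\,\rho(S).$$
Equation (23) gives $Z'-1=Z'\Phi'$, so $ZZ'=z\,[1+C(I+J)]$ to this order. The integrals $I_\alpha$ then cancel from $Y_W$:
$$
\begin{aligned}
Y_W=z(\lambda_1)z(\lambda_2)\Big\{&-\Delta''+(\Delta''^2+\Delta'\Delta'''-C\Delta'')(J_1+J_2)\\
&+\frac{\Delta''^2}2\int_k\xi_1\xi_2+\vartheta\,\Delta'(0^+)\Delta'''(H_1-H_2)\Big\}.
\end{aligned}\tag{27}
$$

### C. Results for the densities

Choose units with $\sigma=1$. In the second-order terms we may use the mean-field values
$$
b=\sqrt{1-4\lambda},\qquad z=\frac{1-b}{2b},\qquad a=p+b,\qquad p=K-1 .
$$
We write $f(\lambda)\leftrightarrow\varphi(s)$ when
$$f(\lambda)=\int_0^\infty ds\,(e^{\lambda s}-1)\,\frac{e^{-s/4}}{4\sqrt{\pi s}}\,\varphi(s).$$
The weight is the mean-field value of $L^{-d}s\rho/2$, so $z\leftrightarrow1$.

Since $1-b=K-a$, we have
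$$
\frac za=\frac1{2b}\Big(\frac Ka-1\Big),\qquad z\Big(\frac1a+\frac K{a^2}\Big)=\frac1{2b}\Big(\frac{K^2}{a^2}-1\Big).
$$
Insert $a^{-1}=\int_0^\infty e^{-at}dt$ and $a^{-2}=\int_0^\infty te^{-at}dt$, and use
$$\frac{e^{-bt}}{2b}=\int_0^\infty ds\,e^{\lambda s}\,\frac{e^{-s/4-t^2/s}}{4\sqrt{\pi s}}.$$
This gives
$$
z\,\xi\leftrightarrow\chi(p,s),\qquad z\Big(\frac1a-\frac1K\Big)\leftrightarrow\omega(p,s)=K\int_0^\infty e^{-pt-t^2/s}dt-1-\frac1K ,\tag{28}
$$
with $\chi$ as in Eq. (5). Equation (27) therefore inverts to Eq. (2), with
$$
\beta=A_d\int_k\frac\chi K,\qquad \nu=A_d\int_k\frac\omega K,\qquad \kappa=\frac{A_d}2\int_k\chi(p,s_1)\chi(p,s_2).\tag{29}
$$
These formulas hold for any $\gamma$. For short-ranged elasticity $A_4\int_k=\frac12\int p\,dp$, which gives Eq. (4). Appendix C derives Eq. (3) and its long-ranged counterpart.

### D. Sum rule and checks

To derive Eq. (10), let $\hat u(w)=u(w)-w$ for the actual interface, and consider a shock of size $S$ at $w$. Then
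$$
L^d\big[\hat u(w+\Lambda)-\hat u(w-\Lambda)\big]=S+\sum_{0<|w_j-w|<\Lambda}S^{(j)}-2\Lambda L^d .
$$
Average this with the density of such shocks, and use $\langle S\rangle_\rho=L^d$. The right-hand side becomes $S\rho(S)$ plus the left-hand side of Eq. (10), cut off at $W=\Lambda$. The averaged left-hand side vanishes as $\Lambda\to\infty$ if $\hat u(w\pm\Lambda)$ decorrelates from the shock. This proves the sum rule under that assumption.

Its first moment in $S$ is the known cancellation of the variance of the total displacement by anticorrelations, discussed for the Oslo model in Ref. [10]. We now give four checks of the calculation.

(i) Equation (2) satisfies the sum rule for every $S$. The functions $\chi$ and $\omega$ have zero mean under $s^2\rho(s)$, because $\xi$ and $1/a-1/K$ vanish at $\lambda=0$. This removes $\kappa$ and $\beta(s')$. The $\vartheta$ term cancels between the two orderings. The coefficient of $\beta(s)$ is the derivative of $\Delta'(\Delta''-C)$, which vanishes at $0^+$ and at infinity. What remains is $-2\sigma\cdot\frac s2\rho(S)=-S\rho(S)$. We did not impose this condition, and it depends on the cancellation of $I_\alpha$ in Eq. (27).

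(ii) Equation (24) is the one-loop equation for a single shock found in Refs. [4–6].

(iii) For one step and $\vartheta=1$, Eq. (18) reduces to $\ln(1-\sigma U/K)$. This generates the one-loop cumulants of the threshold force found in Ref. [11].

(iv) Reference [8] represents the first-order theory by the equations
$$(1-\nabla^2)y_\alpha-y_\alpha^2=\lambda_\alpha+r_\alpha(x)y_\alpha,$$
where the white noises $r_1$ and $r_2$ have cross-correlation $-\Delta''(W)$. At second order in the noise, the spatial mean of $y$ is proportional to $\frac z2\int_k(\xi+2/K)|r_k|^2$. Wick's theorem then gives $\frac12\Delta''^2z_1z_2\int_k(\xi_1+2/K)(\xi_2+2/K)$. This reproduces the $\lambda$ dependence of the $\Delta''^2$ terms in Eq. (25), including the part that yields $\kappa$. The other one-loop terms are not contained in that representation.

### E. Analysis of the results

*Third moments.* Expanding Eqs. (23)–(25) and restoring units,
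$$
\begin{aligned}
L^{-d}\langle S_1^2S_2\rangle^c={}&-\frac{6S_m\Delta''}{m^4}\\
&+\frac{S_m}{m^2}\int_kg_k^3\,\Big\{12\big[C\Delta''+\Delta''^2+\Delta'\Delta'''\big]+4\vartheta\,\Delta'(0^+)\Delta'''\Big\}.
\end{aligned}\tag{30}
$$
For $\langle S_1S_2^2\rangle^c$ the last term changes sign.

The last appendix of the arXiv version of Ref. [7] gives $-4[C\Delta''+3\Delta''^2+3\Delta'\Delta''']$ for the braces in the statics. The sum rule decides between the two expressions. Equation (24) gives
$$L^{-d}\langle S^3\rangle=12S_m^2\Big(1-4m^2C\int_kg_k^3\Big).$$
The braces must therefore integrate to $48\sigma C$ over both signs of $W$. Equation (30) does so, whereas the earlier expression gives $-32\sigma C$.

*Order of the avalanches.* Up to a rescaling that drops out of the coefficients in Eq. (2), the one-loop fixed point at depinning is $\tilde\Delta=\frac\epsilon3f(u)$, with $f-1-\ln f=u^2/2$ and $0<f\le1$ [2,3]. Differentiating $f'=-uf/(1-f)$ twice,
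$$
f'''=\frac{uf}{(1-f)^5}\Big[3(1-f)^2-u^2(1+2f)\Big].\tag{31}
$$
Set $x=1-f$, so that $u^2=2\sum_{j\ge2}x^j/j$. The bracket equals $-\sum_{j\ge4}\frac{2j-6}{j(j-1)}x^j$, which is negative. Hence $\tilde\Delta'(0^+)\tilde\Delta'''>0$ for all $W>0$. Since $\nu$ is increasing, a large avalanche followed by a small one is favored.

From $f=1-u+u^2/3-u^3/36+\dots$ we get $\tilde\Delta''(0^+)=2\epsilon/9$ and $\tilde\Delta'(0^+)\tilde\Delta'''(0^+)=\epsilon^2/54$. In $d=4$ one has $A_4\int_kK^{-3}=1/4$. By Eq. (30), the ratio in Eq. (6) is then $2\tilde\Delta'(0^+)\tilde\Delta'''/\tilde\Delta''$, which equals $\epsilon/6$ at $W=0^+$.

*Small shocks.* Appendix C shows that, at fixed $\eta$,
$$\kappa=\frac{G(\eta)}{4\sqrt{s_1s_2}}+O(s^{-1/2}).$$
Since $\beta$ and $\nu$ are only $O(s^{-1/2})$, Eq. (7) follows.

Near $d=4$, Eq. (7) scales as $L^dm^4/(\sigma^2S_1S_2)$. It therefore has a finite massless limit as a density per unit of each of the two driving forces $m^2w$. The first-order term is proportional to $m^8$ and vanishes in this limit.

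Where $\tilde\Delta''>0$, the braces of Eq. (2) change sign at $\sqrt{s_1s_2}\simeq G(\eta)\tilde\Delta''/4$. For equal sizes and $W=0^+$, with random-field disorder or at depinning, this happens at $s\simeq(3\pi-7)\epsilon/18$.

*Number of pairs.* At first order, the connected number of pairs does not depend on the small-size cutoff $S_0$ [7]. This property is lost at second order. Weight each shock by $1-e^{-S/S_0}$, which amounts to taking $\lambda_\alpha=-1/S_0$ in Eq. (27). For short-ranged elasticity and large $b$, one has $A_dJ\simeq-\ln b$ and $\frac12A_d\int_k\xi^2\simeq\ln b$. The first-order result is then modified by
$$
\tilde\Delta''\to\tilde\Delta''+\tfrac12\Big[\tilde\Delta''^{\,2}+2\tilde\Delta'\tilde\Delta'''-2\tilde\Delta''(0^+)\tilde\Delta''\Big]\ln\frac{S_m}{S_0}+\dots\tag{32}
$$

*Range of validity.* Equation (2) is an expansion at fixed $s_1$, $s_2$ and $m^\zeta W$. At large sizes $\kappa(s,s)$ grows linearly, so one needs $s\ll1/\epsilon$.

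At small sizes, Eq. (7) is a statement about the coefficient of $\epsilon^2$. It governs the full density for $s\ll\epsilon$ and $\epsilon|\ln s|\ll1$ if higher orders add only logarithms. Power counting suggests this, but we have not proved it.

## V. CORRELATIONS BETWEEN $n$ SHOCKS

Take $n$ windows. The coefficient of $\delta_1\cdots\delta_n$ in $\mathcal W$ is $L^{-d}\langle\prod_\alpha(e^{\lambda_\alpha S_\alpha}-1)\rangle_{\rho^c_n}$, and its leading order comes from $\mathcal S$. At the saddle point both $\ell_\alpha$ and $v_\alpha$ are proportional to $\delta_\alpha$. With $\sigma=1$ and $\partial_\alpha=\partial/\partial c_\alpha$, it is thus enough to keep
$$
\begin{aligned}
\mathcal S={}&\sum_\alpha\big[\lambda_\alpha\ell_\alpha-y_\alpha(\ell_\alpha-\delta_\alpha)+y_\alpha^2\ell_\alpha-v_\alpha(c_\alpha-w_\alpha)\big]\\
&+\sum_{\alpha<\alpha'}(v_\alpha+y_\alpha\ell_\alpha\partial_\alpha)(v_{\alpha'}+y_{\alpha'}\ell_{\alpha'}\partial_{\alpha'})\,\Delta(c_\alpha-c_{\alpha'}).
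\end{aligned}\tag{33}
$$

Each window feels the others through a term $vF(c)+y\ell F'(c)$. For a given function $F$, its stationary value is $\delta\,y$, where
$$c=w+F(c),\qquad [1-F'(c)]\,y-y^2=\lambda .$$
Inverting the Laplace transform, this corresponds to the size density $\rho(s)\,e^{s/4}\,e^{-[1-F'(c)]^2s/4}$.

Lagrange's formula for a function $Q$ of $c$ reads $Q(c)=\sum_j\frac1{j!}\partial_w^j[F^j(1-F')Q](w)$. Applied to this density, it gives
$$
\frac{\rho(s|F)}{\rho(s)}=\sum_{j,l\ge0}\frac{P_l(s)}{j!\,l!}\,\partial_w^j\big[F^jF'^{\,l}\big],\qquad P_l(s)=\frac2s\Big(\frac{\sqrt s}2\Big)^{l+1}H_{l+1}\Big(\frac{\sqrt s}2\Big).\tag{34}
$$
In this formula $H_l$ are the Hermite polynomials. Thus $P_0=1$, $P_1=s/2-1$ and $P_2=(s^2-6s)/4$.

Expanding the stationary value of Eq. (33) in its coupling term produces trees. Their links are factors $\Delta$, and their vertices are functional derivatives of Eq. (34) with respect to $F$. In the coefficient of $\delta_1\cdots\delta_n$ each window occurs exactly once. Restoring units,
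$$
\rho^c_n=\prod_\alpha\rho(S_\alpha)\sum_{\text{trees}}\ \prod_\alpha\mathcal O_\alpha\prod_{\text{links }\{\alpha,\alpha'\}}\frac{\Delta(w_\alpha-w_{\alpha'})}{L^dm^4},\tag{35}
$$
$$
\mathcal O_\alpha=\sum_{B\subseteq E_\alpha}P_{|B|}(s_\alpha)\Big(\sum_{e\in E_\alpha}\partial_{\alpha,e}\Big)^{|E_\alpha|-|B|}\prod_{e\in B}\partial_{\alpha,e}.
$$
The sum runs over labelled trees on $\{1,\dots,n\}$. The set $E_\alpha$ contains the links at vertex $\alpha$, and $\partial_{\alpha,e}$ is $\partial/\partial w_\alpha$ acting on link $e$ alone. Relative corrections are $O(\epsilon)$. The formula holds both in the statics and at depinning.

For a leaf, $\mathcal O=\frac s2\partial_e$, which reproduces the result of Ref. [7] for $n=2$. For a vertex with two links,
$$\mathcal O=\frac s2\Big[\Big(\frac s2-1\Big)\partial_e\partial_{e'}+\partial_e^2+\partial_{e'}^2\Big],$$
which gives Eq. (9).

## VI. CONCLUSION

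We have obtained the two-shock density of a pinned elastic interface to order $\epsilon^2$, and the $n$-shock densities at leading order, in equilibrium and at depinning. The second-order terms contain no new parameter, since they involve only the measurable functions $\rho$ and $\Delta$.

They also change the qualitative picture. At depinning, the purely elastic model already favors small avalanches after large ones, without any relaxation mechanism. Equation (6) offers a direct test of this effect. In both problems the first-order formula misses the most singular term at small sizes, and that term is positive. The resummation of the small-size logarithms into exponents, and the local structure at one loop, remain open.

## APPENDIX A: ONE-LOOP DETERMINANTS

### 1. Factorization

Assume first that $\Delta$ is smooth. Let $\partial=\partial_u$ and $\mathcal P=M-\Delta y''$. The definitions (14) and (16) give the operator identities
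$$
\mathcal P=\mathcal L+\Delta y'\partial,\qquad y'\partial\mathcal L=My'\partial+\mathcal N,\qquad \mathcal L^T=M+y'\partial\Delta .
$$
Combining them, $y'\partial\mathcal P=\mathcal L^Ty'\partial+\mathcal N$. It follows that
$$
(1-\Delta\mathcal L^{-T}y'\partial)\,\mathcal P=\mathcal L-\Delta\mathcal L^{-T}\mathcal N .
$$
By cyclicity, the first factor has determinant $\det(1-\mathcal L^{-T}y'\partial\Delta)=\det(\mathcal L^{-T}M)$. Therefore
$$
\det(M^{-1}\mathcal P)=\big[\det(M^{-1}\mathcal L)\big]^2\det\big(1-\mathcal L^{-1}\Delta\mathcal L^{-T}\mathcal N\big).
$$

Now approximate a cusped $\Delta$ by smooth even functions. These have $\Delta'(0)=0$. The emerging $\delta$ function in $\Delta''$ drops out of $\mathcal N$, because it multiplies an increment of $\psi$ whose variance vanishes at coinciding points. This gives Eq. (17) for $\vartheta=0$.

### 2. Limit of sharp steps

Within a narrow step $i$, the function $h$ is constant and $\Delta'(u-u')=-\sigma\,{\rm sgn}(u-u')$. The corresponding block of $M^{-1}\mathcal L$ is $1+\sigma M^{-1}\,{\rm sgn}\;y'$.

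The determinant of the $j\times j$ matrix ${\rm sgn}(u_k-u_l)$ is $1$ for even $j$ and $0$ for odd $j$. The Fredholm series of the block thus sums to $\cosh\phi_i$, where
$$
\phi_i=\sigma\int_i\frac{dy}M=-\frac12\ln\frac{M_i^+}{M_i^-},\qquad \cosh\phi_i=\frac{M_i^++M_i^-}{2\sqrt{M_i^+M_i^-}}=\frac{\mathsf L_{ii}}{\sqrt{M_i^+M_i^-}} .
$$

The coupling between different steps is constant across each step. The diagonal block of $\mathcal L$ maps the constant $1$ to the constant $\mathsf L_{ii}$. The couplings therefore contribute a factor $\det\mathsf L/\prod_i\mathsf L_{ii}$, and
$$
\det(M^{-1}\mathcal L)\to\frac{\det\mathsf L}{\prod_i\sqrt{M_i^+M_i^-}} .
$$

In the second determinant, $\mathcal L^{-1}\Delta\mathcal L^{-T}$ is the covariance of $\psi=\mathcal L^{-1}F$, where $F$ has covariance $\Delta$. Within a step $M\,d\psi=dF$, up to terms that vanish with its width. Hence $\psi$ becomes constant across the step, and $\mathcal L$, $\Delta$, $\mathcal N$ reduce to $\mathsf L$, $\mathsf D$, $\mathsf N$.

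The last term of Eq. (17) is $\vartheta\sum_i\phi_i$. Adding the three contributions gives Eq. (18).

## APPENDIX B: EXPANSION FOR TWO WINDOWS

We use the conjugate variables $(y_1,y_2,v)$ and $(\ell_1,\ell_2,c)$, labelled $1,2,3$. The remaining mode is a common translation. It contributes a factor $K$ to $\det\mathsf L$ and drops out of $\det(1-\Sigma\mathsf N)$.

Set $x_\alpha=y_\alpha\ell_\alpha$. Differentiating Eq. (19) at $v=0$ gives, to the accuracy needed,
$$
\mathsf L=\begin{pmatrix}
a_1+2Cx_1+\Delta_2x_2& y_2\ell_1\Delta_2& y_2\ell_1\ell_2\Delta_3\\
y_1\ell_2\Delta_2& a_2+2Cx_2+\Delta_2x_1& y_1\ell_1\ell_2\Delta_3\\
y_1\Delta_1& y_2\Delta_1& K+(x_1+x_2)\Delta_2
\end{pmatrix},
$$
$$
\mathsf D=\begin{pmatrix}
2\sigma\ell_1&-\ell_1\ell_2\Delta_2&-\ell_1\Delta_1\\
-\ell_1\ell_2\Delta_2&2\sigma\ell_2&-\ell_2\Delta_1\\
-\ell_1\Delta_1&-\ell_2\Delta_1&2[\Delta(0)-\Delta(c)]
\end{pmatrix},
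$$
$$
\mathsf N=-\begin{pmatrix}
Cy_1^2&y_1y_2\Delta_2&y_1y_2\ell_2\Delta_3\\
y_1y_2\Delta_2&Cy_2^2&y_1y_2\ell_1\Delta_3\\
y_1y_2\ell_2\Delta_3&y_1y_2\ell_1\Delta_3&x_1x_2\Delta_4
\end{pmatrix}.
$$
The omitted terms contribute only multiples of $\ell_\alpha^2$ to $\mathcal T$.

### 1. First two terms of Eq. (18)

At the two steps of window 1, $M$ equals $a_1+h$ on the inner side and $K+h$ on the outer side, with
$$
h=h_1\pm\tfrac12\ell_1x_2\Delta_3,\qquad h_1=Cx_1+\Delta_2x_2 .
$$
The upper sign refers to the right step. For window 2, exchange the labels and reverse the sign of $\Delta_3$.

For $\vartheta=0$ the sum over steps is $\sum_\alpha\ln[(a_\alpha+h_\alpha)(K+h_\alpha)]$. Subtracting $\ln K+\ln\det\mathsf L$ leaves
$$
\begin{aligned}
\sum_\alpha Cx_\alpha\Big(\frac1K-\frac1{a_\alpha}\Big)+x_1x_2\Big[&C\Delta_2\sum_\alpha\Big(\frac1{a_\alpha^2}-\frac1{K^2}\Big)+\Delta_2^2\Big(\frac1{K^2}+\frac1{a_1a_2}\Big)\\
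&+\frac{\Delta_1\Delta_3}K\Big(\frac1{a_1}+\frac1{a_2}\Big)\Big].
\end{aligned}\tag{B1}
$$

The term proportional to $\vartheta$ receives from window 1 the contribution
$$\tfrac12\ell_1x_2\Delta_3\Big(\frac1{a_1}-\frac1K\Big)=\frac{\sigma x_1x_2\Delta_3}{Ka_1}.$$
Window 2 gives the opposite sign, with $a_2$ in place of $a_1$. Their sum is the last term of Eq. (21).

### 2. Last term of Eq. (18)

The required entries of $\Sigma=\mathsf L^{-1}\mathsf D\mathsf L^{-T}$ are
$$
\Sigma_{11}=\frac{2\sigma\ell_1}{a_1^2}\Big(1-\frac{2\Delta_2x_2}{a_1}\Big),\qquad
\Sigma_{12}=-\frac{\ell_1\ell_2\Delta_2}{a_1a_2}\Big(\frac K{a_1}+\frac K{a_2}-1\Big),
$$
$$
\Sigma_{13}=-\frac{\ell_1\Delta_1}{a_1^2},\qquad \Sigma_{33}=\frac{2[\Delta(0)-\Delta(c)]}{K^2},
$$
together with those obtained by $1\leftrightarrow2$.

Every entry of $\Sigma\mathsf N$ is $O(\ell)$, so we need only $\frac12{\rm tr}\,\Sigma\mathsf N+\frac14{\rm tr}(\Sigma\mathsf N)^2$. In the second trace only $\frac12\Sigma_{11}\Sigma_{22}\mathsf N_{12}^2$ survives. The sum is
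$$
\begin{aligned}
-\sum_\alpha\frac{C\sigma\ell_\alpha y_\alpha^2}{a_\alpha^2}+x_1x_2\Big[&C\Delta_2\sum_\alpha\frac{K-a_\alpha}{a_\alpha^3}+\frac{\Delta_2^2}{a_1a_2}\Big(\frac K{a_1}+\frac K{a_2}-1\Big)\\
&+\Delta_1\Delta_3\sum_\alpha\frac1{a_\alpha^2}+\frac{[\Delta(c)-\Delta(0)]\Delta_4}{K^2}\\
&+\frac{\Delta_2^2(K-a_1)(K-a_2)}{2a_1^2a_2^2}\Big].
\end{aligned}\tag{B2}
$$
In the sum of Eqs. (B1) and (B2), the coefficient of $x_1x_2\Delta_2^2$ is
$$\frac1{K^2}+\frac{(K+a_1)(K+a_2)}{2a_1^2a_2^2}=\frac1{K^2}+\frac12\Big(\xi_1+\frac2K\Big)\Big(\xi_2+\frac2K\Big).$$
Collecting the remaining terms gives Eqs. (20) and (21).

## APPENDIX C: SCALING FUNCTIONS

### 1. The functions $\beta$ and $\nu$

Start from
$$b^{-r}=\frac1{4\Gamma(r/2)}\int_0^\infty ds\,e^{\lambda s}(s/4)^{r/2-1}e^{-s/4}.$$
This formula and its derivative in $r$ give
$$
\ln b\leftrightarrow-2\sqrt{\pi/s},\qquad -\frac{\ln b}b\leftrightarrow\ln s+\gamma_E,\qquad b^{-2}-1\leftrightarrow\sqrt{\pi s}.
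$$

For short-ranged elasticity,
$$A_4H=\frac12\Big[1+\frac{b\ln b}{1-b}\Big],\qquad A_4J=A_4H-\frac12\ln b .$$
Multiplying by $z$,
$$
A_4zH=\frac z2+\frac{\ln b}4,\qquad A_4zJ=\frac z2+\frac{\ln b}2-\frac{\ln b}{4b},
$$
which is Eq. (3).

For long-ranged elasticity ($\gamma=1$, $d_{\rm uc}=2$), the measure is $A_2\int_k=\int(1+p)\,dp$. Then $A_2H=-\ln b$ and $A_2J=-2\ln b+(1-b)/b$. This gives
$$
\beta=\ln s+\gamma_E-2+\frac{\sqrt{\pi s}}2-2\sqrt{\frac\pi s},\qquad \nu=\frac{\ln s+\gamma_E}2-\sqrt{\frac\pi s},
$$
and $\kappa=\frac12\int_0^\infty(1+p)\,dp\,\chi(p,s_1)\chi(p,s_2)$.

### 2. The function $\kappa$ at small sizes

For $s\to0$, the integral (4) is dominated by $p\sim s^{-1/2}$. With $q_s(t)=te^{-t^2/s}$, we have $\chi=\chi_0+O\big(1/(1+p)\big)$, where
$$
\chi_0=p^2\int_0^\infty t\,e^{-pt}\big(e^{-t^2/s}-1\big)dt=\int_0^\infty e^{-pt}q_s''(t)\,dt .
$$
The remainder contributes $O(s^{-1/2})$ to $\kappa$. The first form shows that $\chi_0<0$. The leading part $\kappa_0=\frac14\int p\,dp\,\chi_0\chi_0$ is therefore positive.

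To evaluate it, use $\int_0^\infty p\,dp\,e^{-p(t_1+t_2)}=(t_1+t_2)^{-2}$ and $q_s''=4s^{3/2}\partial_s(s^{-3/2}q_s)$. This gives
$$
\kappa_0=4(s_1s_2)^{3/2}\,\partial_{s_1}\partial_{s_2}\big[(s_1s_2)^{-3/2}\mathcal E\big],
$$
$$
\mathcal E=\iint\frac{q_{s_1}(t_1)q_{s_2}(t_2)}{(t_1+t_2)^2}\,dt_1dt_2=\frac12\int_0^\infty\frac{\tau\,d\tau}{(1+\tau)^2(\tau^2/s_1+1/s_2)} .
$$
Partial fractions yield
$$
\mathcal E=\frac{\sqrt{s_1s_2}}4\,e(\eta),\qquad e(\eta)=\frac\pi{2\cosh^2\eta}-\frac d{d\eta}\frac\eta{\cosh\eta}.
$$
On functions of the form $e(\eta)/(s_1s_2)$, the operator $s_1s_2\,\partial_{s_1}\partial_{s_2}$ acts as $(4-\partial_\eta^2)/4$. Hence $\kappa_0=G/(4\sqrt{s_1s_2})$ with $G=4e-e''$, which is Eq. (8). In particular $G(0)=3\pi-7$.

## REFERENCES

[1] K. J. Wiese, Rep. Prog. Phys. **85**, 086502 (2022), arXiv:2102.01215.

[2] D. S. Fisher, Phys. Rev. Lett. **56**, 1964 (1986); T. Nattermann, S. Stepanow, L.-H. Tang and H. Leschhorn, J. Phys. II France **2**, 1483 (1992); O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).

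[3] P. Le Doussal, K. J. Wiese and P. Chauve, Phys. Rev. B **66**, 174201 (2002); Phys. Rev. E **69**, 026112 (2004).

[4] P. Le Doussal and K. J. Wiese, Phys. Rev. E **79**, 051106 (2009), arXiv:0812.1893.

[5] P. Le Doussal and K. J. Wiese, Phys. Rev. E **85**, 061102 (2012), arXiv:1111.3172.

[6] P. Le Doussal and K. J. Wiese, Phys. Rev. E **88**, 022106 (2013), arXiv:1302.4316.

[7] T. Thiery, P. Le Doussal and K. J. Wiese, Phys. Rev. E **94**, 012110 (2016), arXiv:1604.05556.

[8] P. Le Doussal and T. Thiery, Phys. Rev. E **101**, 032108 (2020), arXiv:1904.12136.

[9] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[10] R. Garcia-Millan, G. Pruessner, L. Pickering and K. Christensen, EPL **122**, 50003 (2018), arXiv:1710.00179.

[11] A. A. Fedorenko, P. Le Doussal and K. J. Wiese, Phys. Rev. E **74**, 041110 (2006), arXiv:cond-mat/0607229.
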